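# A short proof that the Unanimous Vote problem is solvable in O(n log n) time

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Unanimous Vote problem asks for the ordering of $n$ independent biased coins that minimizes the expected number of flips until both a head and a tail have appeared or the coins run out. Duman Keles, Hellerstein, Marwaha, Musco and Yang solved it in $O(n\log n)$ time by developing a structure theory for the "biased blocks" of an optimal ordering. We prove their theorem in about a page, without that theory. We take the optimal ordering closest to the greedy ordering and examine the first position where the two differ. The same proof shows that the algorithm extends to every nondecreasing concave function of the number of flips.

## 1. Introduction

We are given $n$ independent coins, each with a known *bias* (probability of heads) in $[0,1]$. We fix an ordering and flip the coins in that order until we have seen both a head and a tail, or have flipped them all. The *cost* of the ordering is the expected number of flips.

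**Theorem 1** (Duman Keles, Hellerstein, Marwaha, Musco and Yang [2]). *An ordering of minimum cost can be computed in $O(n\log n)$ time, and in $O(n)$ time if the biases are given in sorted order.*

As in [2], arithmetic operations and comparisons take unit time.

**Previous work.** Gkenosis, Grammel, Hellerstein and Kletenik [3] introduced the problem, gave a $\frac{1+\sqrt5}{2}$-approximation, and left open whether it is NP-hard. Theorem 1 settled this. Brody, Diwan, Hellerstein and Lidbetter [1] later studied variants with reusable coins and with dice, and they cite [2] for the original problem. To my knowledge, the proof in [2] is the only previous proof of Theorem 1.

That proof occupies Sections 3 and 4 of [2], with eight claims and corollaries followed by three theorems. It cuts an optimal ordering into blocks, according to whether "all heads so far" is more likely than, less likely than, or as likely as "all tails so far". After analyzing single blocks, it has four main stages:

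1. It puts the tied blocks in a normal form (Claim 3.4).
2. It proves monotonicity across blocks with a four-case exchange lemma (Claim 3.5 and Corollary 3.6).
3. It shows, by cases on the final block, that at most one position is not greedy (Claim 4.1).
4. It reconciles the result with the algorithm's tie-breaking by another case analysis (Claim 4.2).

**What is new.** We give a simpler correctness proof for the same algorithm. One short argument replaces all four stages. It rests on two choices.

- *We take the optimal ordering closest to the greedy one.* Any swap that moves it closer then strictly increases the cost. As a result, ties, repeated biases, and the biases $0$, $\frac12$ and $1$ need no separate treatment.
- *We start at the first deviation from the greedy ordering and look only as far as the next time the favored outcome loses its lead.* We therefore never need to know how different blocks relate to one another.

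As a by-product, Section 5 extends Theorem 1 to concave costs.

**What is borrowed.** The algorithm is Algorithm 3 of [2]. Several ingredients also have counterparts there: the swap identity and its consequences within one block, the geometric-series estimate in Step 2, the comparison with the greedy ordering in Step 3, and the use of running sums. All of them are proved below. No result of [2] is assumed.

## 2. Leads and swaps

We identify each coin with its bias and write $\bar a=1-a$. For an ordering $x=(x_1,\dots,x_n)$ and $0\le k\le n$, put
$$H_k=x_1\cdots x_k,\qquad T_k=\bar x_1\cdots\bar x_k,\qquad L_k=H_k-T_k .$$
We write $L_k(x)$ when the ordering needs to be named. For $1\le k<n$, flip $k+1$ takes place exactly when the first $k$ flips agree. Hence
$$\operatorname{cost}(x)=1+\sum_{k=1}^{n-1}(H_k+T_k).$$

The *lead* of a collection of coins is $\Pr[\text{all heads}]-\Pr[\text{all tails}]$, so $L_k$ is the lead of the first $k$ coins. The lead is nondecreasing in each bias. Adding a coin $a$ changes a lead $H-T$ to $aH-\bar aT=a(H-T)+(2a-1)T$. This gives:

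> **(A)** Adding a coin $a\ge\frac12$ keeps a positive lead positive. Adding a coin $a\le\frac12$ keeps a nonpositive lead nonpositive.

Let $x'$ be obtained from $x$ by swapping positions $s<t$. Only the terms of the cost with $s\le k<t$ change, and in each of them $x_t$ replaces $x_s$. Therefore
$$\operatorname{cost}(x')-\operatorname{cost}(x)=(x_t-x_s)(d_s+\dots+d_{t-1}),\tag{1}$$
where, for $k\ge s$,
$$d_k=H_{s-1}\,x_{s+1}\cdots x_k-T_{s-1}\,\bar x_{s+1}\cdots\bar x_k$$
is the lead of the first $k$ coins with $x_s$ left out. Since $d_s=L_{s-1}$, an adjacent swap gives:

> **(B)** If $x$ is optimal, $1\le k<n$ and $L_{k-1}>0$, then $x_k\le x_{k+1}$.

## 3. The algorithm

1. Sort the coins and build a *greedy ordering* $g$ from left to right. Let $g_k$ be the smallest unused coin if $L_{k-1}(g)>0$, the largest unused coin if $L_{k-1}(g)<0$, and either of these two if $L_{k-1}(g)=0$.

2. Let the *pivot* $\sigma$ be the last position for which $L_{\sigma-1}(g)$ and $L_{n-1}(g)$ have different signs, the possible signs being $-$, $0$ and $+$. If there is no such position, let $\sigma=n$.

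3. Write $(r_1,\dots,r_m)=(g_{\sigma+1},\dots,g_n,g_\sigma)$. Return the cheapest of the *candidates*
$$c^i=(g_1,\dots,g_{\sigma-1},\ r_i,\ r_1,\dots,r_{i-1},r_{i+1},\dots,r_m),\qquad 1\le i\le m.$$

Note that $c^m=g$.

**Running time.** After sorting, $g$ and $\sigma$ take $O(n)$ time to compute. The candidate $c^{i+1}$ is obtained from $c^i$ by swapping $r_i$ and $r_{i+1}$, and the coins between these two are $r_1,\dots,r_{i-1}$. Since $c^1=(g_1,\dots,g_{\sigma-1},r_1,\dots,r_m)$, identity (1) gives
$$\operatorname{cost}(c^{i+1})-\operatorname{cost}(c^i)=(r_{i+1}-r_i)\sum_{j=0}^{i-1}L_{\sigma-1+j}(c^1).\tag{2}$$
The sums on the right are running sums of a single sequence. So all the candidates' costs can be computed in $O(n)$ time, and only the cheapest candidate needs to be written out.

## 4. Proof of correctness

Among the optimal orderings, choose $x$ so that the vector
$$\bigl(|x_1-g_1|,\ \dots,\ |x_n-g_n|\bigr)$$
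is lexicographically smallest. We show that $x$ is a candidate. This is clear if $x=g$, so let $s$ be the first position with $x_s\ne g_s$.

The coin $g_s$ is either the largest or the smallest of $x_s,\dots,x_n$. Exchanging heads and tails preserves costs, the greedy rule, the pivot, the candidates and our choice of $x$. So we may assume that $g_s$ is the largest. Then $x_s<g_s$, so $g_s$ is not the smallest, and the greedy rule implies
$$L_{s-1}\le 0 .$$
Put $p=x_s$ and $q=1-p>0$. The quantities $H_k,T_k,L_k,d_k$ below refer to $x$ unless another ordering is named.

**Step 1: swap toward the greedy choice.** Let $t$ be the first position after $s$ with $x_t>p$. It exists because $g_s$ is one of $x_{s+1},\dots,x_n$. By definition,
$$x_{s+1},\dots,x_{t-1}\le p.\tag{3}$$
Since $p<x_t\le g_s$, swapping positions $s$ and $t$ makes the vector above lexicographically smaller. The resulting ordering is therefore not optimal, and (1) gives
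$$d_s+\dots+d_{t-1}>0.\tag{4}$$
On the other hand $d_s=L_{s-1}\le0$, so (A) shows that
$$d_k\le0\quad\text{whenever } x_{s+1},\dots,x_k\le\tfrac12 .\tag{5}$$
If $p\le\frac12$, then (3) and (5) would contradict (4). Hence $p>q$.

**Step 2: $L_k>0$ for every $k\ge s$.** Suppose not, and let $\ell\ge s$ be the first index with $L_\ell\le0$.

The coins $x_{s+1},\dots,x_\ell$, if there are any, are all below $\frac12$. Indeed, they are nondecreasing by (B). The last of them turns a positive lead into a nonpositive one, so it is below $\frac12$ by (A).

By (5), then, $d_s,\dots,d_\ell\le0$. So (4) forces $\ell<t$ and
$$d_\ell+\dots+d_{t-1}>0.\tag{6}$$

For $k\ge s$, the definition of $d_k$ gives $pq\,d_k=qH_k-pT_k$. Let $h=t-\ell$. By (3), we have $H_{\ell+j}\le H_\ell\,p^j$ and $T_{\ell+j}\ge T_\ell\,q^j$ for $0\le j<h$. Summing two geometric series and using $q<p$, we get
$$
\begin{aligned}
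pq\sum_{j=0}^{h-1}d_{\ell+j}
&\le H_\ell\,q\sum_{j=0}^{h-1}p^j-T_\ell\,p\sum_{j=0}^{h-1}q^j\\
&=H_\ell(1-p^h)-T_\ell(1-q^h)\ \le\ L_\ell\,(1-p^h)\ \le\ 0 .
\end{aligned}\tag{7}
$$
This contradicts (6).

**Step 3: $s$ is the pivot and $x$ is a candidate.** By Step 2 and (B), we have $x_{s+1}\le\dots\le x_n$. Let $u_1\le\dots\le u_M$ be the coins $x_s,\dots,x_n$ in sorted order. Then $g_s=u_M$, and for some $i$,
$$x=(g_1,\dots,g_{s-1},\ u_i,\ u_1,\dots,u_{i-1},u_{i+1},\dots,u_M).$$
Compare $x$ with
$$y=(g_1,\dots,g_{s-1},\ u_M,\ u_1,\dots,u_{M-1}).$$
For $1\le j\le M$, positions $s,\dots,s+j-1$ of either ordering hold $u_1,\dots,u_{j-1}$ and one more coin. That coin is $u_{\max(i,j)}$ in $x$ and $u_M$ in $y$. The lead is nondecreasing in each bias, so
$$L_k(y)\ge L_k(x)>0\qquad\text{for all } k\ge s.$$

Thus $y$ agrees with $g$ through position $s$, and afterwards it always has a positive lead and takes the smallest unused coin. This is the greedy rule, so $y=g$.

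Now $s<n$ and $L_{s-1}(g)\le0$, while $L_s(g),\dots,L_{n-1}(g)$ are all positive. Hence $s=\sigma$. It follows that $(u_1,\dots,u_M)=(r_1,\dots,r_m)$ and $x=c^i$. This proves Theorem 1. ∎

## 5. A by-product: concave costs

Let $N$ be the number of flips. The same candidates suffice for other objectives, such as $\mathbb E[\min(N,K)]$, which is the expected number of flips when at most $K$ are allowed.

**Theorem 2.** *Let $f:\{1,\dots,n\}\to\mathbb R$ be nondecreasing and concave. Then one of the candidates of Section 3 minimizes $\mathbb E[f(N)]$ over all orderings. Given the values of $f$, it can be found in $O(n)$ time after sorting.*

*Proof.* Put $w_k=f(k+1)-f(k)$. Then $w_1\ge\dots\ge w_{n-1}\ge0$ and
$$\mathbb E[f(N)]=f(1)+\sum_{k=1}^{n-1}w_k(H_k+T_k).$$
For this objective, (1) holds with $w_kd_k$ in place of $d_k$, and (2) holds with its $j$th term multiplied by $w_{\sigma+j}$. This gives the running time.

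Suppose first that every $w_k$ is positive. Then (B) still holds, and the argument of Section 4 gives (4) and (6) with $w_kd_k$ in place of $d_k$. Only the contradiction at the end of Step 2 needs to be changed. The estimate (7) is valid for every $h$ with $1\le h\le t-\ell$, so all the partial sums $S_h=d_\ell+\dots+d_{\ell+h-1}$ in this range are nonpositive. Summation by parts gives
$$\sum_{k=\ell}^{t-1}w_kd_k=w_{t-1}S_{t-\ell}+\sum_{h=1}^{t-\ell-1}(w_{\ell+h-1}-w_{\ell+h})\,S_h\le0,$$
which is the required contradiction.

In general, apply this case to $f(k)+\varepsilon k$ and let $\varepsilon\downarrow0$. The candidates do not depend on $\varepsilon$. The minimum over the candidates and the minimum over all orderings are both continuous in $\varepsilon$ and agree for $\varepsilon>0$, so they agree at $\varepsilon=0$. ∎

## References

[1] E. J. R. Brody, H. Diwan, L. Hellerstein and T. Lidbetter. *On Extensions of the Unanimous Vote Problem.* arXiv:2609.36508, 2026.

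[2] F. Duman Keles, L. Hellerstein, K. Marwaha, C. Musco and X. Yang. *An Exact Algorithm for the Unanimous Vote Problem.* arXiv:2510.16678, 2025.

[3] D. Gkenosis, N. Grammel, L. Hellerstein and D. Kletenik. *The Stochastic Score Classification Problem.* In 26th Annual European Symposium on Algorithms (ESA 2018), LIPIcs 112, 36:1–36:14, 2018.
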